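\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\sm}{\wedge}
\newcommand{\bo}{\mathit{bo}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\Tmf}{\mathit{Tmf}}
\newcommand{\MO}{M\mathrm{O}\langle 8\rangle}
\newcommand{\BO}{B\mathrm{O}\langle 8\rangle}

\begin{document}

\title{On cooperations and the splitting of ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mahowald, Davis and Bailey decomposed $\bo\sm\bo$, $\bo\sm\MO$ and $\bo\sm\tmf$ as $\bo$-modules. We show that module splittings of cooperations descend to the sphere: if $R$ and $E$ are connective ring spectra and $H^*E$ is cyclic, then a unital map $R\to E$ has a section as soon as $E\sm R\to E\sm E$ has one. No flatness is assumed. From this we obtain a version of Thom's splitting theorem at every height, which characterizes the ring spectra that are wedges of connective Morava $K$-theories and their Postnikov sections. We also show that the conjectured splitting of $\MO\to\tmf$ is equivalent to a module splitting of $\tmf\sm\BO_+$, and to the detection of string bordism by $\tmf$-characteristic numbers. The conjecture itself is not settled.
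\end{abstract}

\section{Introduction}

Fix a prime $p$, and write $H$ for $H\FF_p$ and $\SA_*$ for the dual Steenrod algebra. Except for $\Tmf$ and the spectra derived from it in Section~4, spectra are $p$-complete and bounded below, with finitely generated homotopy groups over $\ZZ_p$. Spheres and smash products are completed. A \emph{ring spectrum} will be a connective, homotopy associative and unital ring spectrum $R$ with $H_0R=\FF_p$. Its unit and product are written $\eta$ and $\mu$. There is a unique unital map $\rho:R\to H$, and it is multiplicative. Call a ring spectrum $E$ \emph{cyclic} if $\rho_*:H_*E\to\SA_*$ is injective, that is, if $H^*E$ is a cyclic module over the Steenrod algebra. Examples are $BP\langle n\rangle$ and $k(n)$, and at $p=2$ also $\bo$ and $\tmf$.

At the prime $2$ there are four classical orientations with cyclic target:
\[
M\mathrm{O}\to H\FF_2,\qquad M\mathrm{SO}\to H\ZZ,\qquad M\mathrm{Spin}\to\bo,\qquad \sigma:\MO\to\tmf .
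\]
The first three have sections, by theorems of Thom~\cite{Thom}, Wall~\cite{Wall}, and Anderson, Brown and Peterson~\cite{ABP}. It is an old conjecture that the fourth, constructed by Ando, Hopkins and Rezk~\cite{AHR}, has one too. Bahri and Mahowald~\cite{BM} found the required summand in cohomology. Devalapurkar proved that $\sigma$ is onto in homotopy~\cite{Dev1}, and deduced a section from several further conjectures~\cite{Dev2}. Laures and Schuster~\cite{LS} and Tokic~\cite{Tok} split certain extensions of $\MO$ after $K(2)$-localization.

A second group of theorems concerns modules. Mahowald~\cite{Mah} decomposed $\bo\sm\bo$, Davis~\cite{Dav} decomposed $\bo\sm\MO$, and Bailey~\cite{Bai} decomposed $\bo\sm\tmf$ as a step towards $\tmf\sm\tmf$. Such problems are governed by a finite subalgebra of the Steenrod algebra, and they appear to be weaker than splitting problems over the sphere. How much is lost by smashing with $E$? For the splitting of a ring spectrum, our main theorem says that nothing is lost.

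By an $E$-module map $E\sm X\to E\sm Y$ we mean a map $(\mu\sm1)(1\sm\delta)$ with $\delta:X\to E\sm Y$. Its \emph{reduction} $H_*X\to H_*Y$ is obtained by extending scalars along $\rho:E\to H$.

\begin{theorem}\label{t:main}
Let $R$ and $E$ be ring spectra, with $E$ cyclic. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a unital map of spectra $E\to R$.
\item[(b)] The map $\eta\sm1:R\to E\sm R$ has a left inverse.
\item[(c)] The Hurewicz map $R_*X\to E_*(R\sm X)$ is injective for every finite spectrum $X$.
\item[(d)] There is an $E$-module map $E\sm E\to E\sm R$ whose reduction $H_*E\to H_*R$ commutes with the maps $\rho_*$ to $\SA_*$.
\end{enumerate}
Given a unital map $f:R\to E$, they are also equivalent to each of the following.
\begin{enumerate}
\item[(e)] The map $f$ has a section.
\item[(f)] The map $f_*:R_*X\to E_*X$ is onto for every finite spectrum $X$.
\item[(g)] The map $1\sm f:E\sm R\to E\sm E$ has a section.
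\end{enumerate}
\end{theorem}

The substance is the implication (d)$\Rightarrow$(a). For $E=H$ it is the familiar consequence of the theorem of Milnor and Moore~\cite{MM}: a ring spectrum whose homology maps onto $\SA_*$ is a wedge of suspensions of $H$. That argument uses the flatness of $H_*H$, and the corresponding property fails for $\bo$, $\tmf$, $BP\langle n\rangle$ and $k(n)$. Our proof uses no information about $E_*E$.

The first application extends the theorem on wedges of $H$ to every height. Let $n\geq1$, let $P(n)=BP/(p,v_1,\dots,v_{n-1})$, and put $k(n)/v_n^\infty=k(n)$. Let $\bar\xi_i$ and $\bar\tau_j$ be the conjugate Milnor generators. At $p=2$ these symbols stand for $\zeta_i^2$ and $\zeta_{j+1}$, where $\zeta_i=\chi\xi_i$.

\begin{theorem}\label{t:kn}
For a ring spectrum $R$, at any prime, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a unital map $P(n)\to R$, and $\bar\tau_j\in\rho_*H_*R$ for all $j>n$.
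\item[(ii)] There is a unital map $k(n)\to R$.
\item[(iii)] $R$ is a wedge of suspensions of the spectra $k(n)/v_n^j$, $1\leq j\leq\infty$.
\end{enumerate}
\end{theorem}

No commutativity is required, and there is no restriction on the $v_n$-torsion of $R$. When power operations are available, one homology class suffices (Corollary~\ref{c:Hinfty}). For the Adams summand we also obtain a purely algebraic criterion for a splitting, without reducing modulo $p$ (Corollary~\ref{c:ell}).

The second application concerns $\sigma$. We have not been able to prove or disprove that it splits. Theorem~\ref{t:string} shows that the conjecture is equivalent to a module splitting of the kind found in~\cite{Dav,Bai}, one height higher, and that this module problem may be posed over the compactified theory $\Tmf$.

Section~2 contains the homological preliminaries. Section~3 carries out the descent and proves Theorems~\ref{t:main} and~\ref{t:kn}. Section~4 treats string bordism.

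\section{The algebraic splitting}

Throughout, $E$ and $R$ are as in Theorem~\ref{t:main}. A map $\delta:E\to E\sm R$ gives two homomorphisms. One is the reduction $\delta^\flat:H_*E\to H_*R$, induced by
\[
H\sm E\xrightarrow{1\sm\delta}H\sm E\sm R\xrightarrow{1\sm\rho\sm1}H\sm H\sm R\xrightarrow{\mu\sm1}H\sm R .
\]
For the other, let $\epsilon$ denote the projection of $H_*R$, or of $\SA_*$, onto its degree zero part $\FF_p$, and set
\begin{equation}\label{e:theta}
\theta_\delta=(1\otimes\epsilon)\,\delta_*:H_*E\longrightarrow H_*E\otimes H_*R\longrightarrow H_*E .
\end{equation}
The same formula defines $\theta_\delta:H_*X\to H_*Y$ for any map $\delta:X\to Y\sm R$.

\begin{lemma}\label{l:theta}
If $\rho_*\delta^\flat=\rho_*$, then $\theta_\delta$ is the identity in degree zero and vanishes in positive degrees.
\end{lemma}

\begin{proof}
A map $X\to H\sm Y$ is determined up to homotopy by the homomorphism $H_*X\to H_*Y$ induced by its $H$-linear extension. For the two maps
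\[
(\rho\sm\rho)\delta,\quad \eta\sm\rho\ :\ E\longrightarrow H\sm H
\]
these homomorphisms are $\rho_*\delta^\flat$ and $\rho_*$. The two maps are therefore homotopic. Since $E$ is cyclic, $\rho\sm1:E\sm H\to H\sm H$ is a map of right $H$-modules which is injective in homotopy, so it has a left inverse. It follows that $(1\sm\rho)\delta=\eta\sm\rho$ as maps $E\to E\sm H$. Thus $(1\otimes\rho_*)\delta_*x=1\otimes\rho_*x$ for $x\in H_*E$. Now apply $1\otimes\epsilon$.
\end{proof}

To verify condition (d) for $k(n)$ we need the structure of $k(n)\sm k(n)$. It is known that this spectrum is a wedge of suspensions of $k(n)$ and $H$; compare~\cite{Lel}. We give the argument because we also need to know where the free summands come from.

Put $q=2p^n-2$, and fix an $A_\infty$ structure on $k(n)$~\cite{Ang}. For a left $k(n)$-module $M$, let $\overline M=\pi_*(H\sm_{k(n)}M)$. The cofibration $\Sigma^qk(n)\to k(n)\to H$ gives a reduction map $\pi_*M\to\overline M$ and a Bockstein $\beta$ on $\overline M$. If $M=k(n)\sm X$, then $\overline M=H_*X$, and $\beta$ is the Milnor operation $Q_n$ up to a unit.

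We use the following standard facts; see~\cite{JW,Wur}. There is a unital map $P(n)\to k(n)$. Both spectra are cyclic. Inside $\SA_*$, the algebras $H_*P(n)$ and $H_*k(n)$ are free over $\FF_p[\bar\xi_1,\bar\xi_2,\dots]$ on the square-free monomials in the $\bar\tau_j$, with $j<n$ and with $j\neq n$ respectively. Finally, $P(n)_*P(n)$ is free over $P(n)_*$ and maps onto $H_*P(n)$. In particular, $k(n)_*P(n)\to H_*P(n)$ is onto.

\begin{lemma}\label{l:koszul}
Every class in the $Q_n$-homology of $H_*k(n)$ is represented by an element of $H_*P(n)$.
\end{lemma}

\begin{proof}
The operation $Q_n$ is a derivation of $\SA_*$. It kills the $\bar\xi_i$ and the $\bar\tau_j$ with $j<n$, and
\[
Q_n\bar\tau_{n+i}=\pm\,\bar\xi_i^{\,p^n}\qquad(i\geq1).
\]
So $(H_*k(n),Q_n)$ is the Koszul complex of the sequence $\bar\xi_1^{\,p^n},\bar\xi_2^{\,p^n},\dots$ acting on $H_*P(n)$. The sequence is regular, and the homology is the quotient of $H_*P(n)$ by it.
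\end{proof}

\begin{proposition}\label{p:knkn}
There is an equivalence of $k(n)$-modules
\[
F\vee K\xrightarrow{\ \simeq\ }k(n)\sm k(n)
\]
in which $F$ is free, $K$ is a wedge of suspensions of $H$, and the map on $F$ factors through $k(n)\sm P(n)$.
\end{proposition}

\begin{proof}
A bounded below graded $\FF_p[v_n]$-module of finite type is a sum of cyclic modules, and it has projective dimension at most one. Hence every $k(n)$-module of finite type is a wedge of suspensions of the modules $k(n)/v_n^j$, $1\leq j\leq\infty$. Write $M=k(n)\sm k(n)$ in this way.

By Lemma~\ref{l:koszul}, every $\beta$-homology class of $\overline M$ is represented by the reduction of a homotopy class, and this homotopy class may be taken in the image of $k(n)_*P(n)$. The top class of a summand $k(n)/v_n^j$ with $1<j<\infty$ is a $\beta$-cycle whose homology class has no such representative. Therefore $M\simeq F_0\vee K$, with $F_0$ free and $K$ a wedge of suspensions of $H$. Projection to $\overline{F_0}$ identifies the $\beta$-homology with $\overline{F_0}$.

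Choose elements of $k(n)_*P(n)$ which give a basis of the $\beta$-homology, and let $F$ be the free module on them. The composite $F\to M\to F_0$ induces an isomorphism $\overline F\to\overline{F_0}$, so it is an equivalence. Hence so is $F\vee K\to M$.
\end{proof}

\section{The topological splitting}

Give $E$ a minimal cell structure, with skeleta $E^{(k)}$. Minimality means that the cellular differential vanishes modulo $p$. In particular $E^{(0)}$ is a single sphere, and we take its inclusion to be the unit. We will extend the unit of $R$ over one skeleton at a time. Each step replaces the map already constructed by a new one, so a limiting argument is needed. If $T$ is finite, then $[T,Y]$ is a finitely generated $\ZZ_p$-module, hence a compact Hausdorff group. This use of compactness follows Adams and Kuhn~\cite{AK}.

\begin{lemma}\label{l:compact}
If there is a unital map $E^{(k)}\to R$ for every $k$, then there is a unital map $E\to R$.
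\end{lemma}

\begin{proof}
The unital maps form a nonempty closed subset of $[E^{(k)},R]$. An inverse limit of nonempty compact Hausdorff spaces is nonempty, and $[E,R]\to\lim_k[E^{(k)},R]$ is onto.
\end{proof}

The inductive step is as follows.

\begin{theorem}\label{t:step}
Let $k\geq0$. Suppose that there are a unital map $s:E^{(k)}\to R$ and a map $\delta:E^{(k+1)}\to E\sm R$ for which $\theta_\delta$ is the identity in degree $0$ and zero in degree $k+1$. Then there is a unital map $E^{(k+1)}\to R$.
\end{theorem}

\begin{proof}
Put $T=E^{(k+1)}$, and consider the cofibration
\[
E^{(k)}\longrightarrow T\xrightarrow{\ c\ }W ,
\]
where $W$ is a finite wedge of $(k+1)$-spheres. By minimality, $H_*T\to H_*E$ is injective and $c_*$ is an isomorphism in degree $k+1$.

The spectrum $(E/T)\sm R$ has no homotopy below degree $k+2$. So $\delta$ lifts to a map $\delta_1:T\to T\sm R$, and $\theta_{\delta_1}$ is again the identity in degree $0$ and zero in degree $k+1$. Similarly, $(c\sm1)\delta_1$ is null on $E^{(k)}$, so that
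\begin{equation}\label{e:top}
(c\sm1)\delta_1=\varphi_1c
\end{equation}
for some $\varphi_1:W\to W\sm R$. The map $\varphi_1$ is a square matrix over $\pi_0R$, and $\pi_0R/p=\FF_p$. Its reduction modulo $p$ is $\theta_{\varphi_1}$. By~\eqref{e:top} we have $\theta_{\varphi_1}c_*=c_*\theta_{\delta_1}=0$ in degree $k+1$. Hence $\varphi_1$ is divisible by $p$.

We now iterate, using the product of $R$. For $a:X\to Y\sm R$ and $b:Y\to Z\sm R$, put
\[
b*a=(1\sm\mu)(b\sm1)\,a:X\longrightarrow Z\sm R .
\]
This operation is bilinear, and $\theta_{b*a}=\theta_b\theta_a$ because $\epsilon$ is multiplicative. Define $\delta_{m+1}=\delta_1*\delta_m$ and $\varphi_{m+1}=\varphi_1*\varphi_m$. Then $\varphi_m$ is divisible by $p^m$. Moreover $(c\sm1)\delta_m=\varphi_mc$ for all $m$, since inductively
\[
(c\sm1)\delta_{m+1}=(\varphi_1c)*\delta_m=\varphi_1*\bigl((c\sm1)\delta_m\bigr)=\varphi_{m+1}c .
\]

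Let $\delta_\infty$ be a limit point of the $\delta_m$ in the compact group $[T,T\sm R]$. Then $\theta_{\delta_\infty}$ is the identity in degree zero, and
\[
(c\sm1)\delta_\infty\in\bigcap_m\,p^m[T,W\sm R]=0 .
\]
So $\delta_\infty$ lifts to a map $\gamma:T\to E^{(k)}\sm R$, which is nonzero on $H_0$. The composite
\[
T\xrightarrow{\ \gamma\ }E^{(k)}\sm R\xrightarrow{s\sm1}R\sm R\xrightarrow{\ \mu\ }R
\]
is also nonzero on $H_0$. Its restriction to the bottom cell is therefore $u\eta$ for some $u\in\ZZ_p^\times$. Multiplying by $u^{-1}$ makes it unital.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume (d), and let $\delta:E\to E\sm R$ be the corresponding map. By Lemma~\ref{l:theta}, its restrictions to skeleta satisfy the hypothesis on $\delta$ in Theorem~\ref{t:step}. Starting from the unit on $E^{(0)}$, we obtain unital maps $E^{(k)}\to R$ for all $k$. Lemma~\ref{l:compact} gives (a). Conversely, if $s:E\to R$ is unital then $\rho s=\rho$, so $1\sm s$ satisfies (d).

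If $s$ is unital, then $\mu(s\sm1)$ is a left inverse of $\eta\sm1$. Thus (a) implies (b), which implies (c). Assume (c), and let $I_k$ be the fibre of $S^0\to E^{(k)}$. The composite $I_k\to S^0\to R$ is an element of $R_0(DI_k)$, where $D$ denotes the Spanier--Whitehead dual. Its Hurewicz image is the composite $I_k\to S^0\to E\to E\sm R$, which is null. So the element is zero, and the unit of $R$ extends over $E^{(k)}$. Lemma~\ref{l:compact} again gives (a).

Now let $f$ be given. A unital self-map of $E$ induces the identity on the cyclic module $H^*E$, so it is an equivalence. Applied to $fs$, this shows that (a) implies (e). Clearly (e) implies (f) and (g). Assume (f). The inclusion $E^{(k)}\to E$ is a class in $E_0(DE^{(k)})$, so it lifts to $R$. The lift is nonzero on $H_0$, and becomes unital after multiplication by a $p$-adic unit. Hence (a) holds. Finally, let $t$ be a section of $1\sm f$, and put $\delta=t(\eta\sm1)$. Then $(1\sm f)\delta=\eta\sm1$, so $f_*\delta^\flat$ is the identity. Since $\rho f=\rho$, this gives (d).
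\end{proof}

For Theorem~\ref{t:kn} we need a case of the Krull--Schmidt theorem.

\begin{lemma}\label{l:KS}
Let $M$ be a wedge, of finite type, of suspensions of the spectra $k(n)/v_n^j$. Every retract of the spectrum $M$ is again such a wedge.
\end{lemma}

\begin{proof}
The nonzero homotopy groups of $k(n)/v_n^j$ are copies of $\FF_p$, and consecutive ones are linked by a nonzero multiple of $Q_n$ as $k$-invariant. A self-map therefore acts on all of them by the same scalar. It is an equivalence whenever it is nonzero on $\pi_0$.

Write $X\vee Y\simeq M=M_1\vee M_2\vee\cdots$, with the summands $M_i$ listed in order of connectivity. The two composites $M_1\to X\to M_1$ and $M_1\to Y\to M_1$ add up to the identity, so one of them is an equivalence. If it is the first, then $X\simeq M_1\vee X'$. The cofibre of $M_1\to X\to M$ is then equivalent both to $X'\vee Y$ and to $M_2\vee M_3\vee\cdots$. If it is the second, we remove $M_1$ from $Y$ in the same way. Repeat with $M_2,M_3,\dots$. The connectivity of the remaining part of $X$ tends to infinity, so $X$ is the wedge of the summands that were removed from it.
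\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kn}]
Put $E=k(n)$ and assume (i). The image of $\rho_*:H_*R\to\SA_*$ is a subalgebra containing $H_*P(n)$ and the $\bar\tau_j$ with $j>n$. So it contains $H_*E$. We will construct an $E$-module map $g:E\sm E\to E\sm R$ with
\begin{equation}\label{e:g}
(1\sm\rho)g=1\sm\rho:E\sm E\longrightarrow E\sm H ,
\end{equation}
working on one summand of Proposition~\ref{p:knkn} at a time.

On $F$, let $g$ be the composite $F\to E\sm P(n)\to E\sm R$. The composites $P(n)\to R\to H$ and $P(n)\to E\to H$ are both unital, so they agree. This gives~\eqref{e:g} on $F$.

The module $H=E/v_n$ has two cells. The spectrum of $E$-module maps from $H$ to $E$ is the fibre of $v_n:E\to\Sigma^{-q}E$, which is $\Sigma^{-q-1}H$. So there is an isomorphism
\[
[\Sigma^aH,E\sm X]_E\cong H_{a+q+1}X,
\]
natural in the spectrum $X$. The inclusion into $E\sm E$ of a summand $\Sigma^aH$ of $K$ corresponds to a class $b\in H_*E$. Choose $b'\in H_*R$ with $\rho_*b'=\rho_*b$, and define $g$ on this summand by $b'$. Naturality gives~\eqref{e:g} there.

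Equation~\eqref{e:g} implies condition (d) of Theorem~\ref{t:main}, so (ii) holds. Conversely, (ii) gives (i) by composing with $P(n)\to k(n)$ and passing to homology.

If (ii) holds, then $R$ is a retract of the $k(n)$-module $k(n)\sm R$. As in the proof of Proposition~\ref{p:knkn}, this module is a wedge of suspensions of the $k(n)/v_n^j$. Lemma~\ref{l:KS} gives (iii). If (iii) holds, then $R$ underlies a $k(n)$-module. The action is a left inverse as in Theorem~\ref{t:main}(b), and (ii) follows.
\end{proof}

\begin{corollary}\label{c:Hinfty}
Let $A$ be a ring spectrum with an $H_\infty$ structure, and suppose that $\bar\tau_{n+1}\in\rho_*H_*A$. Then every ring spectrum $R$ which receives unital maps from $A$ and from $P(n)$ is a wedge of suspensions of the $k(n)/v_n^j$. In particular, this holds for $R=A\sm P(n)$.
\end{corollary}

\begin{proof}
The map $\rho:A\to H$ is an $H_\infty$ map, since the required identities lie in groups $H^0(D_rA)=\FF_p$ and can be checked on the bottom cell. By Steinberger~\cite[III.2.2 and III.2.3]{BMMS}, $\bar\tau_{j+1}$ is obtained from $\bar\tau_j$ by a Dyer--Lashof operation. So $\rho_*H_*A$ contains $\bar\tau_j$ for all $j>n$. This image is contained in $\rho_*H_*R$, and Theorem~\ref{t:kn} applies.
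\end{proof}

At height one the same method works without reducing modulo $p$. Let $\ell=BP\langle1\rangle$, with its usual commutative ring structure.

\begin{corollary}\label{c:ell}
Let $R$ be a ring spectrum. A unital map $f:R\to\ell$ has a section if and only if $H_*f$ is onto and $\ell_*R\to\ell_*\ell$ has an $\ell_*$-linear section.
\end{corollary}

\begin{proof}
The conditions are clearly necessary. For the converse, recall the splitting of $\ell$-modules $\ell\sm\ell\simeq L\vee K$, in which $K$ is a wedge of suspensions of $H$ and $\pi_*L$ is a sum of shifts of the ideals $(p,v_1)^m\subset\ell_*$~\cite{Ada,Mah,Kan}. These ideals have projective dimension at most one. So $L$ is the cofibre of a map of free modules which is injective in homotopy, and the given linear section is realized on $L$ by a module map $L\to\ell\sm R$.

The module $H=\ell/(p,v_1)$ is finite, with dual $\Sigma^{-2p}H$. Hence $[\Sigma^aH,\ell\sm X]_\ell\cong H_{a+2p}X$ naturally in $X$. As $H_*f$ is onto, the inclusion of $K$ lifts to $\ell\sm R$.

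Together these give a map $\ell\sm\ell\to\ell\sm R$ whose composite with $1\sm f$ is the identity on homotopy groups. That composite is an equivalence, so condition (g) of Theorem~\ref{t:main} holds.
\end{proof}

\section{The $\tmf$-homology of $\MO$}

In this section $p=2$. The spectrum $\tmf$ is cyclic, with cohomology $\SA/\!/\SA(2)$~\cite{Mat}. The orientation $\sigma$ gives a Thom equivalence $\tmf\sm\MO\simeq\tmf\sm\BO_+$, under which $1\sm\sigma$ becomes a $\tmf$-module map
\begin{equation}\label{e:Phi}
\Phi:\tmf\sm\BO_+\longrightarrow\tmf\sm\tmf .
\end{equation}
The Hurewicz map becomes
\begin{equation}\label{e:char}
\MO_*X\longrightarrow\tmf_*(\BO_+\sm X).
\end{equation}
When $X$ is the suspension spectrum of a space with a disjoint basepoint, this map sends a string manifold over that space to the image of its $\tmf$-fundamental class. It is the universal $\tmf$-characteristic number.

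Let $\Tmf$ be the spectrum of global sections over the compactified moduli stack of elliptic curves, whose connective cover is $\tmf$. The Gap Theorem states that $\pi_i\Tmf=0$ for $-21<i<0$~\cite{Kon,CDN}. By a \emph{filtered map} we mean a morphism in the homotopy category of sequences $X_0\to X_1\to\cdots$ of spectra. Choose a cell structure on $\MO$ and make $\sigma$ cellular.

\begin{theorem}\label{t:string}
At the prime $2$, the following are equivalent.
\begin{enumerate}
\item[(i)] The orientation $\sigma:\MO\to\tmf$ has a section.
\item[(ii)] The map $\Phi$ of~\eqref{e:Phi} has a $\tmf$-module section.
\item[(iii)] The map~\eqref{e:char} is injective for every finite spectrum $X$.
\item[(iv)] The map $\MO_*X\to\tmf_*X$ is onto for every finite spectrum $X$.
\item[(v)] The filtered map $\{\tmf^{(k)}\}\to\{\Tmf\sm\tmf^{(k+20)}\}$, given by the unit of $\Tmf$ and the inclusions of skeleta, lifts along $1\sm\sigma$ to a filtered map into $\{\Tmf\sm\MO^{(k+20)}\}$.
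\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (i)--(iv) is Theorem~\ref{t:main} with $R=\MO$ and $E=\tmf$. Note that a section $s$ of $\sigma$ gives the module section $1\sm s$.

Let $C$ be the fibre of $\tmf\to\Tmf$. By the Gap Theorem, $\pi_iC=0$ for $i>-22$. Let $Y$ be $\MO$ or $\tmf$. Then $C\sm Y^{(k+20)}$ has no homotopy above degree $k-2$. The spectrum of filtered maps
\[
\{\tmf^{(k)}\}\longrightarrow\{C\sm Y^{(k+20)}\}
\]
is the limit of a tower whose $k$th layer is the function spectrum
\[
F\bigl(\tmf^{(k)}/\tmf^{(k-1)},\,C\sm Y^{(k+20)}\bigr).
\]
The layers have no homotopy above degree $-2$, so neither does the limit. Consequently $\tmf\to\Tmf$ induces a bijection from the filtered maps $\{\tmf^{(k)}\}\to\{\tmf\sm Y^{(k+20)}\}$ to the filtered maps $\{\tmf^{(k)}\}\to\{\Tmf\sm Y^{(k+20)}\}$.

Assume (v). Use the surjectivity of this correspondence for $Y=\MO$ and its injectivity for $Y=\tmf$, and then pass to colimits. The result is a map $\delta:\tmf\to\tmf\sm\MO$ with $(1\sm\sigma)\delta=\eta\sm1$. It satisfies condition (d) of Theorem~\ref{t:main}, so (i) holds. Conversely, given a section $s$, apply cellular approximation to $s$ and to the homotopy $\sigma s\simeq1$. Then $\eta\sm s$ is a lift as in (v).
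\end{proof}

\begin{remark}
The equivalence of (i) and (ii) holds one skeleton at a time. If $\eta\sm1:\tmf\to\tmf\sm\tmf$ lifts along $\Phi$ over $\tmf^{(m)}$, then Theorem~\ref{t:step}, applied for $k<m$, gives a unital map $\tmf^{(m)}\to\MO$.
\end{remark}

\begin{remark}
The theorem of Bahri and Mahowald~\cite{BM} gives an $\SA(2)$-linear section of the reduction of $\Phi$. What remains open is to realize some such section by a map of $\tmf$-modules. This is the height two counterpart of the passage from an algebraic to a topological splitting in~\cite{Mah,Dav,Bai}. By Theorem~\ref{t:string}, that step alone would prove the conjecture.
\end{remark}

\end{document}
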